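\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\title{The automorphism groups of the Cartan modular curves\\ of every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{xthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\QQbar}{\overline{\mathbf{Q}}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that exactly three modular curves of genus at least $2$ associated to Cartan subgroups of
${\rm GL}_2(\ZZ/n\ZZ)$ have a non-modular automorphism. Their levels are $11$, $12$ and $12$.
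We also determine the automorphism groups of all non-split curves $X_{ns}(n)$ and $X_{ns}^+(n)$
of genus at least~$2$.
\end{abstract}

\section*{\large Introduction}

Let $n=ab$, with $a$ and $b$ coprime positive integers. We write $X_{a,b}$ for the modular curve of a
Cartan subgroup of ${\rm GL}_2(\ZZ/n\ZZ)$ that is split at the primes dividing $a$ and non-split at those
dividing $b$. Thus $X_{n,1}\cong X_0(n^2)$, while $X_{1,n}$ is the non-split Cartan curve $X_{ns}(n)$.
Each of the $\omega(n)$ primes $p\mid n$ gives an involution $w_p$ of $X_{a,b}$. The quotient of
$X_{ns}(n)$ by these involutions is $X_{ns}^+(n)$. Since $X_{ns}^+(2m)=X_{ns}^+(m)$ for odd $m$, we always
take $n\not\equiv2\pmod 4$ for this curve. An automorphism over $\CC$ is called {\it modular} if it comes
from an automorphism of the upper half-plane, and {\it exceptional} otherwise.

Dose, Fern\'andez, Gonz\'alez and Schoof \cite{DFGS} found an exceptional involution of $X_{ns}(11)$ and
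showed that the automorphism group of this curve is $(\ZZ/2\ZZ)^2$. After work on prime levels in
\cite{DOS,GON}, Dose, Lido and Mercuri \cite{DLM} proved that $X_{a,b}$ and $X_{ns}^+(n)$ have no exceptional
automorphisms if $n\ge10^{400}$, or if $n>11$ is a prime power other than $16$, $27$, $32$, $64$. They also
noted the exceptional involutions of $X_{ns}^+(16)$ and $X_{ns}^+(20)$. Their recent paper \cite{DLM2}
treats general modular curves of prime level $p>311$ and, by computer, many of level at most $70$.
Here we settle all levels. In particular, for $X_{a,b}$ the bound $10^{400}$ becomes $13$, which is optimal.

\begin{xthm}
{\rm (a)} Among the curves $X_{a,b}$ of genus at least $2$, exactly three have exceptional automorphisms:
$X_{ns}(11)$, $X_{ns}(12)$ and $X_{3,4}$. Their automorphism groups have orders $4$, $8$ and $48$, and in
each of them the modular automorphisms have index $2$.

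{\rm (b)} If $X_{ns}(n)$ has genus at least $2$, that is, if $n=9$ or $n\ge11$, then
$$\Aut(X_{ns}(n))\cong\begin{cases}(\ZZ/2\ZZ)^{\omega(n)+1}&\text{if $n=11$ or $12$,}\\
(\ZZ/2\ZZ)^{\omega(n)}&\text{otherwise.}\end{cases}$$

{\rm (c)} If $X_{ns}^+(n)$ has genus at least $2$, then
$$\Aut(X_{ns}^+(n))\cong\begin{cases}(\ZZ/2\ZZ)^2&\text{if $n=16$,}\\ \ZZ/2\ZZ&\text{if $n=20$,}\\
\ZZ/3\ZZ&\text{if $3\mid n$ and $9\nmid n$,}\\ \{1\}&\text{otherwise.}\end{cases}$$
There are exceptional automorphisms only for $n=16$ and $20$.
\end{xthm}

We take the following cases from the literature: $X_{ns}(11)$ from \cite{DFGS}; the triviality of
$\Aut(X_{ns}^+(p))$ for $p=13,17,19,23$ and the fact that $X_{ns}^+(16)$ is bielliptic from \cite{DLM}; and
the curves $X_{n,1}$ from \cite{KM,E63,HAR}, by which a curve $X_0(N)$ of genus at least $2$ has
exceptional automorphisms only for $N=37,63,108$. The curve $X_{ns}(12)$ is hyperelliptic and lies in the range
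of the computations of \cite{DLM2}, so we claim no priority for its exceptional involution. We do not classify
the automorphisms of the quotients of $X_{a,b}$ by the $w_p$ when $a>1$.

The proof is assembled in section~\ref{aut}. Its main tool is a rigidity property of the Hecke correspondence,
proved in section~\ref{cor} from the point counts of section~\ref{poi}. It replaces the gonality bounds used
in \cite{DLM}. The idea of studying liftings of the Eichler--Shimura relation by means of normal bundles is
due to Ihara \cite{IHA}. The few curves that escape this method are treated by explicit equations in
section~\ref{equ} and by reduction at small primes in section~\ref{red}.

\section{\large Points}\label{poi}

In this section we collect standard facts on the curves and count their points over finite fields.
Throughout, $X$ is $X_{a,b}$ or $X_{ns}^+(n)$, and $q=p^e$ runs over the prime powers exactly dividing $n$.

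Put $\varepsilon_p=1$ if $p\mid a$ and $\varepsilon_p=-1$ if $p\mid b$. The Cartan subgroup is
$\prod A_q^\times$, where $A_q$ is the split, respectively non-split, quadratic \'etale algebra over $\ZZ/q\ZZ$.
The curve $X$ is smooth and geometrically connected over $\ZZ[1/n]$. Let $\mu$ be its degree over the $j$-line.
It is the product of the numbers $\mu_q=q^2(1+\varepsilon_p/p)$ for $X_{a,b}$, and of the $\mu_q/2$ for
$X_{ns}^+(n)$. All cusps have width $n$, so there are $c=\mu/n$ of them. If $e_2$ and $e_3$ count the elliptic
points of orders $2$ and $3$, the genus is
$$g=1+\mu/12-c/2-e_2/4-e_3/3 .$$

Let $E$ be an elliptic curve whose endomorphism ring is the quadratic order $\mathcal O$ of discriminant
$\Delta$. Let $\pi\in\mathcal O$ have trace $t$ and norm prime to $n$, and put $f=[\mathcal O:\ZZ[\pi]]$.
The number of level structures on $E$ fixed by $\pi$ is $\prod m_q$ for $X_{a,b}$ and $\prod m_q^+$ for
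$X_{ns}^+(n)$, where
\begin{equation}\label{fix}
\begin{aligned}
m_q&=\begin{cases}\mu_q&\text{if } q\mid f,\\
2p^{2v}&\text{if $v=v_p(f)<e$ and $\leg{\Delta}{p}=\varepsilon_p$,}\\ 0&\text{otherwise,}\end{cases}\\
m_q^+&=\frac{m_q}2+\begin{cases}\frac q2\big(1-\frac1p\leg{\Delta}{p}\big)&\text{if $q\mid t$ and $p\nmid f$,}\\
0&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}
Indeed, $E[q]$ is free of rank one over $\mathcal O/q\mathcal O$. For $v<e$, the element $\pi$ lies in a conjugate
of $A_q$ precisely when that conjugate agrees with $\mathcal O$ modulo $p^{e-v}$. This gives $m_q$. The outer coset
of the normalizer of a non-split $A_q^\times$ consists of matrices of trace zero, non-scalar modulo $p$, with
equidistributed determinants. If $q\mid t$ and $p\nmid f$, those of determinant $\det\pi$ are conjugate to $\pi$.
They contribute $\#(\mathcal O/q\mathcal O)^\times/2\varphi(q)$, which gives $m_q^+$.
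Taking $(t,\Delta,f)=(0,-4,1)$ and $(1,-3,1)$ we obtain $e_2$ and $e_3$.

Let $\ell\nmid n$ be a prime and $Q$ a power of $\ell$. By Deuring's theory \cite{WAT}, the number of ordinary
points of $X_{a,b}(\FF_Q)$ is
\begin{equation}\label{ord}
\sum_{0<t<2\sqrt Q,\ \ell\nmid t}\ \ \sum_{\Delta f^2=t^2-4Q}\frac{2h(\Delta)}{\#\mathcal O^\times}\prod_q m_q,
\end{equation}
and likewise for $X_{ns}^+(n)$ with $m_q^+$. If $Q=\ell$, we get all non-cuspidal points by allowing every
$t\ge0$ and giving $t=0$ the weight $1/2$. The cusps of $X_{ns}(n)$ form a torsor under $(\ZZ/n\ZZ)^\times$, with
cyclotomic Galois action. So they are $\FF_Q$-rational if and only if $Q\equiv1\pmod n$. Those of $X_{ns}^+(n)$
are $\FF_Q$-rational if and only if $Q\equiv\pm1$ modulo each $q$.

Let $\Sigma$ be the set of supersingular points of $X$ in characteristic $\ell$. As our groups contain the scalars,
$\Sigma\subset X(\FF_{\ell^2})$. Let $S\subset\Sigma$ consist of the points whose only automorphisms are $\pm1$, and
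put $s=\#S$. For supersingular $E$, the group $\Aut(E)/\{\pm1\}$ is $A_4$ if $\ell=2$, is $S_3$ if $\ell=3$, and has
order at most $3$ otherwise. An element of order $i>1$ fixes $e_i$ of the $\mu$ level structures. Counting orbits
and using the mass formula, we find
\begin{equation}\label{ss}
\#\Sigma=\frac{(\ell-1)\mu}{12}+\Big(1-\leg{-4}{\ell}\Big)\frac{e_2}4+\Big(1-\leg{-3}{\ell}\Big)\frac{e_3}3,
\qquad s\ge(\ell-1)\Big(g-1+\frac c2\Big).
\end{equation}
For $X_{ns}^+(n)$ we have $e_3\le1$. So for $\ell=3$ a level structure fixed by $A_3$ is fixed by $S_3$, and
\begin{equation}\label{s3}
s=(\mu-3e_2+2e_3)/6=\#\Sigma-e_2 .
\end{equation}

The Jacobian of $X_{a,b}$ is isogenous over $\QQ$ to a product of abelian varieties attached to newforms of weight
$2$, trivial character and level $N\mid n^2$; see \cite{CHE,DSE} and \cite[\S3]{DLM}. The multiplicity of such a
newform is
\begin{equation}\label{mult}
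\prod_{p\mid a}\big(1+v_p(n^2/N)\big)\quad\text{if $v_p(N)$ is even for all $p\mid b$,\quad and $0$ otherwise.}
\end{equation}
The newforms with complex multiplication (CM) by a field $K$ of discriminant $\Delta_K$ come from the Hecke characters of $K$
of type $(1,0)$ whose finite part restricts on $\ZZ$ to the quadratic character of $K$. A character of conductor
$\mathfrak f$ gives the level $N=|\Delta_K|\,{\rm N}\mathfrak f$; see \cite{RIB}. Evaluating the $2$-part at $-1$, respectively
at $5$, shows that $2^5\mid N$ if $4\,\|\,\Delta_K$, and that $2^8\mid N$ if $8\mid\Delta_K$.

Finally, an automorphism is modular if and only if it preserves the cusps and the elliptic points of each order.
In particular, it is modular if it descends to a modular automorphism along a natural map $X\to Y$ of modular curves.

\begin{prop}\label{modular}
The modular automorphisms of $X_{ns}(n)$ form the group $(\ZZ/2\ZZ)^{\omega(n)}$ generated by the $w_p$. Those of
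$X_{ns}^+(n)$ form a group of order $3$ if $3\,\|\,n$, and the trivial group otherwise.
\end{prop}

\begin{proof}
The normalizer of the congruence subgroup lies in ${\rm PGL}_2^+(\QQ)$. For each prime $p$ the subgroup acts
irreducibly on $\FF_p^2$, so the only lattices in $\QQ_p^2$ that it preserves are the multiples of $\ZZ_p^2$. Hence the
normalizer lies in ${\rm PSL}_2(\ZZ)$, and can be computed in each ${\rm SL}_2(\ZZ/q\ZZ)$ separately.
The algebra $A_q$ is generated by an element of norm $1$, which gives the first assertion. For $q\ne3$ this
generator can be chosen of order different from $4$. All elements of determinant $1$ in the outer coset have
order $4$, so again the normalizer preserves $A_q$. For $q=3$ we have the quaternion group, which is normal of
index $3$ in ${\rm SL}_2(\FF_3)$.
\end{proof}

\section{\large Correspondences}\label{cor}

In this section we give criteria for an automorphism $u$ of $X$ to be modular. We assume $g\ge2$ and fix a prime
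$\ell\nmid n$ and an embedding $\QQbar\subset\QQbar_\ell$.

Let $W$ be the ring of Witt vectors of $k=\overline\FF_\ell$, with Frobenius automorphism $\sigma$. The automorphism
scheme of $X$ is finite and unramified \cite[Theorem 1.11]{DM}. So $u$ is defined over $W$ and is determined by its
reduction. If $F$ is the Frobenius morphism of $X_k$, then $Fu=u^\sigma F$.

Let $X'$ be obtained from $X$ by adding a $\Gamma_0(\ell)$-structure. The two degeneracy maps $\alpha,\beta$ send $X'$
birationally onto a divisor $T\subset X\times X$, which is defined over $\ZZ_\ell$. It is symmetric because our groups
contain the scalars. Its special fibre is $\Gamma+\Gamma^t$, where $\Gamma$ is the graph of $F$ and $\Gamma^t$ is its
transpose. These two curves have self-intersection $-2\ell(g-1)$. They cross transversally at the points $(P,FP)$ with
$P\in X(\FF_{\ell^2})$.

By \cite[VI.6.9]{DR}, the special fibre of $X'$ consists of two copies of $X_k$, which map isomorphically to $\Gamma$
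and $\Gamma^t$ and are glued only along $\Sigma$. At $P\in\Sigma$ the completed local ring is $W[[x,y]]/(xy-\ell^i)$,
where $2i$ is the number of automorphisms of $P$. In particular $(\alpha,\beta)$ is unramified along the special fibre,
and we obtain two facts about a crossing $(P,FP)$.
\begin{itemize}
\item[(i)] If $P\notin\Sigma$, then $T$ is formally the union of two smooth branches there.
\item[(ii)] The scheme $T$ is regular there if and only if $P\in S$.
\end{itemize}
We compare $T$ with $T'=(u\times u^\sigma)^{-1}(T)$. Note that $u\times u^\sigma$ preserves $\Gamma$.

\begin{prop}\label{rigid}
If $u^{\sigma^2}=u$ and $\#(\Sigma\cup u^{-1}\Sigma)<2\ell(g-1)$, then $u$ is modular. In particular, this holds
if $u^{\sigma^2}=u$ and $\#X(\FF_{\ell^2})<2\ell(g-1)$.
\end{prop}

\begin{proof}
Since $u^{\sigma^2}=u$, the map $u\times u^\sigma$ also preserves $\Gamma^t$, so $T'_k=T_k$. Suppose $T'\ne T$, and let
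$m\ge1$ be maximal such that they agree modulo $\ell^m$. They have local equations $\Phi$ and $\Phi'=\Phi+\ell^mh$, and
the quotients $h/\Phi$ define a non-zero section of $\mathcal O(T_k)|_{T_k}$.

This section vanishes at each crossing with $P\notin\Sigma\cup u^{-1}\Sigma$. Indeed, by (i) we can choose formal
coordinates with $\Phi=xy$. By (i) for $T'$, there is a $W$-point of this formal neighbourhood at which $\Phi'$ and its
partial derivatives vanish. There $x$ and $y$ are divisible by $\ell^m$, so $\ell^mh=-xy$ is divisible by $\ell^{2m}$.

On each of $\Gamma$ and $\Gamma^t$ the line bundle has degree $\#X(\FF_{\ell^2})-2\ell(g-1)$. By hypothesis the section
has more zeroes than this. So it vanishes on the reduced curve $T_k$, a contradiction. Hence $T'=T$, and
$u\times u^\sigma$ lifts to an automorphism of the complex curve $X'$.

The map $\alpha$ is branched only at cusps and elliptic points. Above each cusp there is a point at which $\alpha$ is
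unramified and $\beta$ is ramified. Above an elliptic point there is no such point: if $\alpha$ is unramified at a point
of the fibre, that point is elliptic, and so $\beta$ is unramified too. Therefore $u$ preserves the cusps. Above an
elliptic point of order $i$, the ramification indices of $\alpha$ are $1$ or $i$, and $i$ occurs. So $u$ also preserves
the elliptic points of each order.
\end{proof}

The last paragraph is a variant, valid also for $\ell=2$ and $3$, of the way in which cusps and elliptic points are
recognized in \cite[\S2]{DLM}. We now give two ways to verify that $u^{\sigma^2}=u$. The first needs no information on
the Jacobian.

\begin{prop}\label{first}
If $g+1<s<\ell(g-1)$, then every automorphism $u$ preserves $S$ and satisfies $u^{\sigma^2}=u$.
\end{prop}

\begin{proof}
At the generic point of $\Gamma$, both $T$ and $T'$ are smooth liftings of $\Gamma$. For a local function $x$ on
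$X_W\times X_W$ that vanishes on $\Gamma$, put
$$\delta(x)=\big(\ell^{-1}x|_T\bmod\ell\big)-\big(\ell^{-1}x|_{T'}\bmod\ell\big)\in k(\Gamma).$$
This map is linear over the local functions and kills $\ell$. So it is a rational section of the normal bundle of
$\Gamma$ in $X_k\times X_k$. Near a point of $\Gamma$, let $x$ lift an equation of $\Gamma$, and write the equations of
$T$ and $T'$ as $xy=\ell h$ and $xy'=\ell h'$. Then $\delta(x)=h/y-h'/y'$ on $\Gamma$. By (ii), the term $h/y$ has a
simple pole at the points of $S$ and is regular elsewhere. The same holds for $h'/y'$ and $u^{-1}S$. The normal bundle
has degree $-2\ell(g-1)<-2s$. Hence $\delta=0$, and so $S=u^{-1}S$.

Next we compare residues. For each $P\in S$ choose a local parameter $z_P$ defined over $W(\FF_{\ell^2})$. At $(P,FP)$ we use
$z=z_P$ on the first factor and $z'=z_P^\sigma$ on the second. Then $T$ has an equation
$$(z'-z^\ell)(z-z'^{\,\ell})=\ell\,h(z,z'),$$
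and the residue class $h_P\in k^\times$ of $h(0,0)$ is well defined. Applying $\sigma$ and exchanging the factors preserves
$T$ and the point $(P,FP)$, and exchanges $z$ and $z'$. Hence $h_P\in\FF_\ell^\times$.

Write $u^*z_{uP}\equiv\lambda z_P+\cdots\pmod\ell$. Under $u\times u^\sigma$, the two factors in the equation of $T$ at
$(uP,FuP)$ pull back modulo $\ell$ to $(\lambda^\ell+\cdots)(z'-z^\ell)$ and $\lambda z+\cdots$. So the coefficient of
$1/z$ in $\delta(z'-z^\ell)$ is $h_P-\lambda^{-\ell-1}h_{uP}$. It is zero, whence $\lambda^{\ell+1}\in\FF_\ell^\times$
and $\lambda\in\FF_{\ell^2}$. As $P$ and $uP$ are $\FF_{\ell^2}$-rational, the reductions of $u$ and $u^{\sigma^2}$ agree
to first order at every point of $S$. By the Lefschetz formula, the graphs of two distinct automorphisms have
intersection number at most $2g+2$. Since $2s>2g+2$, we conclude that $u^{\sigma^2}=u$.
\end{proof}

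\begin{cor}\label{ineq}
Suppose that $c\ge5$, or that $c\ge2$ and $\ell\ge3$. Then all automorphisms of $X$ are modular if
\begin{equation}\label{star}
\mu>6\ell c+3\Big(\ell+1-\leg{-4}{\ell}\Big)e_2+4\Big(\ell+1-\leg{-3}{\ell}\Big)e_3 .
\end{equation}
\end{cor}

\begin{proof}
By \eqref{ss} we have $s>g+1$, and \eqref{star} says that $\#\Sigma<\ell(g-1)$. Apply Propositions~\ref{first}
and~\ref{rigid}.
\end{proof}

The second way refines an argument of \cite{KM} and \cite{DLM}. Let $d$ be the number of newforms in the Jacobian of $X$,
counted with multiplicity, that have CM by a field in which $\ell$ {\it splits}.

\begin{prop}\label{cm}
The automorphism $u^{-1}u^{\sigma^2}$ acts trivially on the part of the cohomology of $X$ that belongs to the other $g-d$
newforms. If $2d<g-1$, then $u^{\sigma^2}=u$. If no CM newform occurs at all, then $u$ is defined over a compositum of
quadratic fields.
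\end{prop}

\begin{proof}
The first \'etale cohomology group of $X$, with algebraically closed coefficients, is a sum of two-dimensional Galois
representations with equal determinants. The action of $u$ commutes with an open normal subgroup $U$ of
$\Gal(\QQbar/\QQ)$. It preserves the non-CM part and, for each $K$, the part with CM by $K$. The non-CM summands remain
irreducible on $U$ by \cite{RIB}. So the Galois group acts on a non-zero $U$-homomorphism between two of them through a
character, and comparing determinants shows that its square is trivial. Hence on the non-CM part $u$ commutes with the
square of every Galois element. If $\ell$ is inert in $K$, Frobenius has trace zero on each summand with CM by $K$, so its
square is a scalar on that part. This gives the first and last assertions. If $u^{-1}u^{\sigma^2}\ne1$, the quotient of
$X$ by it has genus at least $g-d$, and Riemann--Hurwitz yields $g-1\ge2(g-d-1)$.
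\end{proof}

\section{\large Equations}\label{equ}

In this section we deal with the Cartan curves of levels $9$, $10$ and $12$. Elliptic curves are labelled as in
\cite{CRE}, and function fields are taken over $\CC$.

The curves $X_{ns}(2)$ and $X_{ns}^+(3)$ have parameters $\sqrt{j-1728}$ and $\gamma=j^{1/3}$, and $X_{ns}(3)$ is obtained
by adjoining $\sqrt{\gamma^2+12\gamma+144}$ to $\CC(\gamma)$. We also need the following known parametrizations; see
\cite{BAR,ZYW,SZ}.
\begin{align}
X_{ns}^+(4):&\quad j=4t^3(8-t)=1728-4(t-6)^2(t^2+4t+12),\label{p4}\\
X_{ns}^+(5):&\quad j=5^3(y+1)(2y+1)^3(2y^2-3y+3)^3/(y^2+y-1)^5,\label{p5}\\
X_{ns}^+(9):&\quad \gamma=\frac{-3(y^3+3y^2-6y+4)(y^3+3y^2+3y+4)(5y^3-3y^2-3y+2)}{(y^3-3y+1)^3}.\label{p9}
\end{align}

\begin{prop}\label{nine}
All automorphisms of $X_{ns}(9)$, $X_{5,2}$ and $X_{2,5}$ are modular.
\end{prop}

\begin{proof}
{\it The curve $X_{ns}(9)$} has genus $2$ and hyperelliptic involution $w_3$. By \eqref{p9}, the function
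$\gamma^2+12\gamma+144$ equals
$$27\,(7y^6+12y^5-36y^4-10y^3+84y^2-72y+19)\,\frac{(y^6+3y^5+9y^4-4y^3-6y^2+4)^2}{(y^3-3y+1)^6}.$$
Put $y=(x-7)/(x-5)$ and $\theta=\sqrt{-3}$. The branch points become the roots of
$$R_\pm=x^3-21x^2+135x-273\pm3\theta\,(x^2-14x+47).$$
Each cubic has $\theta$-adic Newton slope $2/3$ and discriminant $-72^2$, so its Galois group over $\QQ(\theta)$ is $S_3$.
No newform of level $9$ or $81$ has CM. By Proposition~\ref{cm} and good reduction outside $3$, all automorphisms are
defined over $\QQ(\theta)$. The induced M\"obius transformations therefore commute with the Galois action on the roots.
One that preserves the roots of $R_+$ must fix them. So a non-trivial one is an involution exchanging the two cubics, and
hence their Hessians $x^2\pm2\theta x-51$. The only involutions exchanging the Hessians are $x\mapsto-x$ and
$x\mapsto51/x$. Neither preserves the six roots, whose sum is $42$ and whose product is $134172\ne\pm51^3$.

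{\it The curve $X_{5,2}$} is the double cover of $X_0(25)$ given by $\sqrt{j(5\tau)-1728}$. Put
$x=\eta(\tau)/\eta(25\tau)$ and $h=x^5+5x^4+15x^3+25x^2+25x$. The classical identity
$j(5\tau)-1728=(h^2+22h+125)(h^2-500h-15625)^2/h^5$ leads to the equation
$$v^2=x(x^2+2x+5)(x^4+5x^3+15x^2+25x+25).$$
The branch points are $0$, $\infty$ and six points on the circle $|x|=\sqrt5$. No other circle contains six of them, so
every automorphism preserves $\{0,\infty\}$. The six points have sum $-7$, so no non-trivial map $x\mapsto\zeta x$ preserves
them. Thus there are at most four automorphisms, and $w_2$, $w_5$ generate them.

{\it The curve $X_{2,5}$} is a cyclic cubic cover of the genus $1$ curve $E=X_{ns}(10)$, branched at its four elliptic
points. By \eqref{mult}, its Jacobian is isogenous to $100A\times50A^2\times50B^2$, where $100A$ comes from $E$. This factor
has no CM, and it is the only one with potentially good reduction at $2$. So an automorphism acts on it by $\pm1$, and
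descends to an automorphism $u$ of $E$ that preserves the elliptic points. It suffices to show that
$u\in\langle w_2,w_5\rangle$. As $E/w_2=X_{ns}(5)$ has genus $0$, we may assume that $u$ is a translation. By \eqref{p5},
the curve $E/w_5$ is
$$v^2=(8y^2-12y+7)(y^2+y-1),$$
so $w_5$ is a translation. The elliptic points of $E$ are the points above $y=-1$. If $u$ induced a non-trivial translation of
$E/w_5$, this would exchange the two points with $y=-1$, and so have order $2$. It would give an involution of the $y$-line
that fixes $-1$ and permutes the roots of the quartic. In the coordinate $z=1/(y+1)$, this is a map $z\mapsto\kappa-z$
permuting the roots of $(27z^2-28z+8)(z^2+z-1)$. Then $\kappa$ is rational and each quadratic factor is preserved. This
forces $28/27=\kappa=-1$, which is absurd.
\end{proof}

\begin{prop}\label{twelve}
We have $\Aut(X_{ns}(12))\cong(\ZZ/2\ZZ)^3$ and $\#\Aut(X_{3,4})=48$. In both groups the modular automorphisms have index
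$2$. All automorphisms of $X_{4,3}$ are modular.
\end{prop}

\begin{proof}
By \eqref{p4}, the curve $X_{ns}^+(12)$ has a parameter $x$ with $t=8-2x^3$ and $\gamma=4x(4-x^3)$. Its only cusp is
$x=\infty$. Let $\zeta$ be a primitive cube root of unity, and put $r_0=x^2+2x+3$ and $r_i(x)=r_0(\zeta^ix)$. Then
$\gamma-12=-4(x-1)^2r_0$. So the three factors of $\gamma^3-1728$ are $r_0,r_1,r_2$ up to squares. The curve
$X_{3,1}\cong X(3)$ is obtained from the $\gamma$-line by adjoining the square roots of the ratios of these factors. Hence
$$\CC(X_{ns}(12))=\CC(x,\sqrt{r_0},\sqrt{r_1r_2}),\qquad \CC(X_{3,4})=\CC(x,\sqrt{r_0},\sqrt{r_1},\sqrt{r_2}).$$
Up to squares, the map $x\mapsto3/x$ fixes $r_0$ and exchanges $r_1$ and $r_2$. It therefore lifts to both curves. The lifts
move the cusps, so they are exceptional. On $X_{ns}(12)$, given by $U^2=r_0$ and $V^2=r_1r_2=x^4-2x^3+x^2-6x+9$, one lift is
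the involution
$$(x,U,V)\longmapsto\big(3/x,\ \sqrt3\,U/x,\ 3V/x^2\big).$$
Together with the sign changes of $U$ and $V$, which are modular, it generates $(\ZZ/2\ZZ)^3$. On $X_{3,4}$, the covering
group $A_4\times\ZZ/2\ZZ$ over $X_{ns}^+(4)$ provides $24$ modular automorphisms.

For the upper bounds we use the following remark. If $X\to Y$ is a cover with $g(Y)\ge2$, an automorphism of $X$ that preserves
the space of regular differentials of $Y$ descends to $Y$. Indeed, $\CC(Y)$ is generated by the ratios $\xi/\xi'$ of such
differentials and the functions $d(\xi/\xi')/\xi$.

The newforms of level dividing $144$ are $36A$ and $144A$, which have CM, and $24A$, $48A$, $72A$ and $144B$, which do not. By
\eqref{mult}, the CM part of the Jacobian has dimension $2$ for $X_{ns}(12)$ and $X_{3,4}$, and dimension $4$ for $X_{4,3}$.
The Jacobian of $X_{ns}(12)$ is isogenous to the product of the Jacobians of $V^2=r_1r_2$ and of the genus $2$ curve
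$$Y:\quad v^2=r_0r_1r_2=x^6-10x^3+27.$$
The first has the non-integral $j$-invariant $4\cdot73^3/81$. So $Y$ accounts for the CM part, and all automorphisms of
$X_{ns}(12)$ and $X_{3,4}$ descend to $Y$. The curve $v^2=x^6+x^3+\kappa$ has exactly $12$ automorphisms for
$\kappa\ne0,1/4,-1/50$; see \cite{CQ}. For $Y$ we have $\kappa=27/100$. This gives $\#\Aut(X_{3,4})\le4\cdot12$. An automorphism of
$Y$ that lifts to $X_{ns}(12)$ preserves the pair of roots of $r_0$, and only four do. So $\#\Aut(X_{ns}(12))\le2\cdot4$.

The quotient $Y'=X_{4,3}/w_3$ is the fibre product of $X(4)$ and $X_{ns}^+(3)$. It has genus $4$ and is Galois over the
$j$-line, with group $S_4\times\ZZ/3\ZZ$ and signature $(2,3,12)$. Its quotient by $A_3\subset S_4$ is $Y$, and its quotient
by the normal four group of $S_4$ has genus $1$. So the two-dimensional irreducible representation of $S_4$ does not occur in
its regular differentials. Every other irreducible representation has $A_3$-invariants. Hence the Jacobian of $Y'$ is generated
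by translates of that of $Y$, and it is the CM part for $X_{4,3}$. All automorphisms of $X_{4,3}$ therefore descend to $Y'$.
Among Fuchsian signatures with a period at least $12$, the signature $(2,3,12)$ has the least area. So $Y'$ has only its $72$
modular automorphisms.
\end{proof}

\section{\large Reductions}\label{red}

In this section we study $X_{ns}^+(n)$ for $n=16,20,28,36$ and for $3\,\|\,n$. The formulas of section~\ref{poi} give the
following numbers of points. The last column shows the contribution of each pair $(\Delta,f)$.
\begin{center}\small
\begin{tabular}{|c|c|c|l|}\hline
$n$&$Q$&points over $\FF_Q$&contributions\\\hline
$16$&$3$&$6$&$(-12,1)$: $4$,\ \ $(-3,2)$: $2/3$,\ \ $(-11,1)$: $1$,\ \ $(-3,1)$: $1/3$\\
$16$&$5$&$10$&$(-20,1)$: $8$,\ \ $(-19,1)$: $1$,\ \ $(-11,1)$: $1$\\
$20$&$3$&$7$&$(-12,1)$: $4$,\ \ $(-3,2)$: $8/3$,\ \ $(-3,1)$: $1/3$\\
$20$&$9$&$13$&$\Sigma$: $9$,\ \ cusps: $2$,\ \ $(-11,1)$: $2$\\
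$36$&$5$&$8$&$(-20,1)$: $6$,\ \ $(-19,1)$: $1$,\ \ $(-4,1)$: $1$\\
$36$&$25$&$56$&$\Sigma$: $36$,\ \ $(-91,1)$: $2$,\ \ $(-4,4)$: $2$,\ \ $(-4,3)$: $9$,\ \ $(-19,1)$: $7$\\\hline
\end{tabular}
\end{center}

\begin{prop}\label{two}
The genus $2$ curves $X_{ns}^+(16)$ and $X_{ns}^+(20)$ have automorphism groups $(\ZZ/2\ZZ)^2$ and $\ZZ/2\ZZ$. On each of them,
no non-trivial automorphism preserves the set formed by the cusps and the unique elliptic point $P$ of order $3$.
\end{prop}

\begin{proof}
All newforms of levels $64$ and $256$ have CM by $\QQ(i)$, and then $a_3=0$, or by $\QQ(\sqrt{-2})$, and then $a_5=0$. For $n=16$
the Hecke operators $T_3$ and $T_5$ have traces $-2$ and $-4$. So the Jacobian is isogenous over $\QQ$ to a product of two
elliptic curves, one of each kind, and the automorphism group embeds in $\{\pm1\}\times\langle i\rangle$. An automorphism of order
$4$ in genus $2$ has square $-1$, so there is none. As the curve is bielliptic \cite[Remark A.1]{DLM}, the group is $\{\pm1\}^2$.

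For $n=20$ the eigenvalues of $T_3$ are $0$ and $-3$, and no CM newform has level dividing $400$. So the Jacobian is isogenous over
$\QQ$ to a product of two elliptic curves without CM, which are not isogenous over $\QQbar$. The group embeds in $\{\pm1\}^2$. A
bielliptic involution would identify the $2$-torsion of the two elliptic quotients, which is impossible since $0\not\equiv-3\pmod2$.

In both cases, a non-trivial automorphism $u$ is an involution over $\QQ$ that commutes with $T_3$ on the Jacobian. Suppose that it
preserves the given set. The point $P$ is rational and the cusps are not. So $u$ fixes $P$ and the sum $C$ of the cusps. We have
$T_3C=4C$ and $T_3P=P+3P'$, where $P'\ne P$ is a rational CM point of discriminant $-27$. By the Eichler--Shimura relation,
$P'\equiv P\pmod 3$. Now $u$ fixes the class $(T_3-4)(cP-C)=3c(P'-P)$. So $uP'-P'$ is a rational torsion class that vanishes modulo
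$3$, and hence it is zero. Thus $P$ and $P'$ are distinct fixed points of $u$ with the same reduction. This is impossible, since the
fixed scheme of an involution is \'etale over $\ZZ_3$.
\end{proof}

The other cases use primes $p$ of bad reduction. By a {\it component} of $X$ at $p$ we mean a valuation of $\CC_p(X)$, extending that
of $\CC_p$, whose residue field is the function field of a curve $Z$ over $\overline\FF_p$. The components of positive genus
correspond to the irreducible components of positive geometric genus of the stable reduction \cite[Chapter 4]{BER}. So their genera add up to at
most $g$. Let $G_Z\subset\Aut(X)$ be the inertia group of the valuation. It is a $p$-group, because the value group is divisible. The
residue extension for $X\to X/G_Z$ is purely inseparable, so
\begin{equation}\label{inertia}
g(X/G_Z)\ge g(Z).
\end{equation}
Purely inseparable extensions change neither the genus nor the automorphism group of $Z$, and we describe components only up to such
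extensions. For prime level, the components were determined by Edixhoven and Parent \cite{EP}. The two that appear below for $n=28$ are
analogues of their Igusa and Drinfeld components.

\begin{prop}\label{three}
Suppose that $3\nmid m$ and that $Y=X_{ns}^+(m)$ has genus at least $2$. Then every automorphism of $X=X_{ns}^+(3m)$ descends to an
automorphism of $Y$ that preserves the set formed by the cusps and the elliptic points of order $3$.
\end{prop}

\begin{proof}
The cover $X\to Y$ is given by $\gamma^3=j$, and the set in the statement is its branch locus. Let $\mu,c,e_2,e_3,s$ refer to $Y$ and
$\ell=3$. By Riemann--Hurwitz and \eqref{s3},
$$g(X)-g(Y)=2g(Y)-2+c+e_3=(\mu-3e_2+2e_3)/6=s.$$
On the good reduction of $Y$ at $3$, the function $j$ is not a cube. So $X$ has a component $Z$ that is purely inseparable over this
reduction. It has genus $g(Y)$, and $G_Z$ contains the covering group.

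The residue disc of $Y$ at a point of $S$ is the deformation space of the supersingular elliptic curve. Over the $j$-line it is
therefore isomorphic to the disc $|2\lambda-1|<1$ of the Legendre line, on which
$j=256(\lambda^2-\lambda+1)^3/(\lambda^2-\lambda)^2$. With $w=2\lambda-1$, our cover becomes $v^3=1-w^2$ over $|w|<1$. The
substitution $v=1+3^{1/2}x$, $w=3^{3/4}y$ gives the reduction $y^2=-x^3-x$. So each of these $s$ discs contributes a component of genus $1$.

These components exhaust the genus of $X$, so $Z$ is the only one of genus at least $2$. Hence $G_Z$ is normal in $\Aut(X)$. By
\eqref{inertia} we have $X/G_Z=Y$, and the assertion follows.
\end{proof}

\begin{prop}\label{small}
The curves $X_{ns}^+(28)$ and $X_{ns}^+(36)$, of genus $4$ and $5$, have no non-trivial automorphisms.
\end{prop}

\begin{proof}
{\it Level $28$.} We work at $p=7$. The curve is the fibre product of \eqref{p4} and $X_{ns}^+(7)$. By \cite[\S4]{ELK}, the latter has
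a parameter $y$ such that, with $D=y^3-7y^2+7y+7$,
\begin{align*}
D^7j&=64y^3(y^2+7)^3(y^2-7y+14)^3(5y^2-14y-7)^3,\\
D^7(j-1728)&=56^2(y-3)(2y^4-14y^3+21y^2+28y+7)\\
&\qquad\times(y^4-14y^2+56y+21)^2(y^4-7y^3+14y^2-7y+7)^2 .
\end{align*}
For the Gauss valuation in $y/7^{1/3}$ we find $j\equiv-z^3/(z^3+1)$, where $z=(y/7^{1/3})^7$. With \eqref{p4}, this gives the genus
$2$ component
$$Z_1:\quad z^3=\frac{t^3(1-t)}{(t+1)^2(t^2+4t+5)}.$$
On the disc $|t-6|<1$, a square root of $j-1728$ is a coordinate. So the Gauss valuation in $x=y/7^{1/4}$ gives a second component of
genus $2$, namely $Z_2:w^2=x(2x^4+1)$. The stable reduction therefore consists of $Z_1$ and $Z_2$, meeting in one point.

On the annulus $|7|^{1/3}<|y|<|7|^{1/4}$, the function $j-1728$ has no zeroes or poles and has absolute value $|7^7y^{-21}|<1$. So the
part of the curve above this annulus with $|t-6|<1$ is again an annulus. It joins the point $P_1$ of $Z_1$ with $t=-1$ to the point $P_2$ of
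$Z_2$ with $x=0$. These are thus the two branches of the node.

Now $P_2$ is a Weierstrass point. The point $P_1$ is fixed by an automorphism of order $3$, and such a point is not a Weierstrass point: a
tame M\"obius transformation of order $3$ that permutes six points fixes none of them. So $\Aut(X)$ preserves each pair $(Z_i,P_i)$. It acts
faithfully on each by \eqref{inertia}, and its action on $(Z_2,P_2)$ shows that it has no element of order $3$.

The stabilizer of $P_1$ in $\Aut(Z_1)$ has order prime to $7$, so it is cyclic. It therefore acts on the $t$-line and respects the local
monodromy of the cubic cover. Hence it fixes $t=\pm1$ and preserves the roots of $t^2+4t+5$. The only non-trivial candidate is
$t\mapsto1/t$, which fails because $5\ne1$. So the stabilizer has order $3$, and $\Aut(X)$ is trivial.

{\it Level $36$.} We work at $p=3$, with $v(3)=1$. Let $y_0$ be a root of $D=y^3-3y+1$ and let $\pi^2=-D'(y_0)$. Then $v(y_0+1)=1/3$ and
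$v(\pi)=2/3$. For the Gauss valuation in $z_0=(y-y_0)/\pi$ we have $D/\pi^3\equiv z_0^3-z_0$. Each cubic in the numerator of \eqref{p9} is
congruent to $\pm3(y+1)^2$ modulo $(9,D)$. So $j$ reduces to a non-zero constant times $1/(z^3-z)$, where $z=z_0^9$. By \eqref{p4} we also
have $j\equiv-t^3(t+1)$. We use
$$\frac1{t^3(t+1)}=\frac1{t^3}-\frac1{t^2}+\frac1t-\frac1{t+1},$$
remove the cube by a change of $z$, and put $x=1+1/t$. This gives a component of genus $3$,
$$Z:\quad z^3-z=Ax^2+Bx+C/x,\qquad AC\ne0 .$$

A basis of its regular differentials is $dx$, $dx/x$, $z\,dx/x$. The Cartier operator kills the first and fixes the other two. So an
automorphism of $Z$ preserves the line spanned by $dx$, and hence the unique zero of $dx$, which lies above $x=0$. It also preserves the
$\FF_3$-span of $dx/x$ and $z\,dx/x$, in which only the multiples of $dx/x$ vanish at that point. It follows that it has the form
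$(x,z)\mapsto(\lambda x,\pm z+i)$ with $i\in\FF_3$. The equation gives $\lambda^2=\pm1=\lambda^{-1}$, so $\lambda=1$ and the sign is $+$.
Thus $\#\Aut(Z)=3$. As $Z$ is the only component of genus $3$, and $G_Z=1$ by \eqref{inertia}, the group $\Aut(X)$ has order $1$ or $3$.

Suppose that it is generated by $u$ of order $3$, and reduce modulo $5$. If Frobenius commuted with $u$, then $u$ would act freely on
$X(\FF_5)$, as $\FF_5$ has no primitive cube root of unity. But $\#X(\FF_5)=8$. So Frobenius inverts $u$. Then every rational point of
$X/\langle u\rangle$ has exactly one rational point above it. The quotient thus has $8$ rational points, and so has positive genus. By
Riemann--Hurwitz, $u$ has $1$ or $4$ fixed points. The square of Frobenius commutes with $u$ and permutes these points evenly, so it fixes
$0$, $1$ or $4$ of them. Hence $\#X(\FF_{25})\not\equiv2\pmod3$, which contradicts $\#X(\FF_{25})=56$.
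\end{proof}

\section{\large Automorphisms}\label{aut}

We now deduce the theorem. For each curve, $\ell$ is the least prime not dividing $n$. We first use Corollary~\ref{ineq} to reduce to a
finite list. Its hypothesis on $c$ holds wherever we apply it.

\medskip
\noindent{\bf The curves $X_{a,b}$.} We may assume $b>1$. The curves with $n\le12$ and $g\ge2$ are $X_{ns}(11)$ and the six curves of
section~\ref{equ}. So let $n\ge13$. We have $c\ge\varphi(n)$ and $e_2,e_3\le2^{\omega(n)}$. Moreover, $e_2=0$ if $2\mid n$ and $e_3=0$ if
$3\mid n$. Inequality \eqref{star} reads
$$c(n-12)>9e_2+16e_3\quad(\ell=2),\qquad c(n-18)>16e_3\quad(\ell=3),\qquad n>6\ell\quad(\ell\ge5).$$
The first holds for $n\ge17$, since then $(n-12)\varphi(n)/2^{\omega(n)}>25$. The second holds for $n\ge26$, since then
$\varphi(n)/2^{\omega(n)}>2$. The third holds for $n\ge36$ by Bertrand's postulate. Using the values of $e_2$ and $e_3$ for $n=13,15,20,22$,
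we are left with
\begin{equation}\label{list1}
X_{5,3},\quad X_{1,16},\quad X_{1,20},\quad X_{1,22},\quad\text{and the levels }14,\ 18,\ 24,\ 30 .
\end{equation}

\noindent{\bf The curves $X_{ns}^+(n)$.} Here $g\ge2$ forces $n\ge13$. Suppose first that $v_3(n)\ne1$. By \eqref{fix}, the ratio
$\rho=e_2/c$ is a product of local factors. The factor is $2$ for $p=2$, at most $7/3$ for $p=3$, equal to $1$ for $p\equiv1\pmod4$, and at
most $(p+3)/(p-1)\le p^{1/3}$ for $p\ge7$. Hence $\rho\le\frac{14}3(n/36)^{1/3}$.

If $\ell\le5$, then \eqref{star} follows from $n>34+15\rho$, which holds for $n\ge150$. If $\ell\ge7$, write $n=180m$. Then $e_3=0$ and
$\rho\le\frac{14}3m^{1/3}$. Also $\ell\le7\sqrt m$, by Bertrand's postulate, because $m$ is divisible by all primes $p$ with $7\le p<\ell$. So
$6\ell+3(\ell+2)\rho\le168m<n$, and \eqref{star} holds. For $13\le n<150$, substituting the exact values shows that \eqref{star} fails only for
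$$n=13,17,19,23,27;\qquad n=16,20,28,32,40,44,56;\qquad n=36,72 .$$
The prime levels are covered by \cite{DLM}, and the levels $16,20,28,36$ by section~\ref{red}.

Now let $n=3m$ with $3\nmid m$. If $X_{ns}^+(m)$ has genus at least $2$, then part (c) for $m$ implies part (c) for $n$, by
Propositions~\ref{three} and~\ref{two}. Otherwise $m\in\{1,4,5,7,8,11\}$, and only $n=33$ gives $g\ge2$. So we are left with
\begin{equation}\label{list2}
X_{ns}^+(n)\quad\text{for }n=27,\ 32,\ 33,\ 40,\ 44,\ 56,\ 72 .
\end{equation}

\noindent{\bf The remaining curves.} For five of them, \eqref{ss} and \eqref{s3} give the following data. For $X_{5,3}$ we use that the
stabilizers in $A_4$ are cyclic, so that $s=(\mu-3e_2)/12$.
\begin{center}
\begin{tabular}{|c|ccccc|}\hline
&$X_{5,3}$&$X_{ns}^+(32)$&$X_{ns}^+(40)$&$X_{ns}^+(44)$&$X_{ns}^+(56)$\\\hline
$\ell$&2&3&3&3&3\\
$g$&9&14&10&13&21\\
$s$&14&35&23&30&46\\
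$\#\Sigma-s$&2&16&8&14&20\\\hline
\end{tabular}
\end{center}
Proposition~\ref{first} applies to each. Since $u$ preserves $S$, we get $\#(\Sigma\cup u^{-1}\Sigma)\le s+2(\#\Sigma-s)\le2s<2\ell(g-1)$. So
$u$ is modular by Proposition~\ref{rigid}.

For the others we use Propositions~\ref{cm} and~\ref{rigid}. By the restrictions on CM levels in section~\ref{poi}, the only CM fields that
occur and in which $\ell$ splits are those below. They have class number one. So the newforms are counted by the characters of
$(\mathcal O_K/\mathfrak f)^\times$ with prescribed values on $\ZZ$ and on the units.
\begin{center}
\begin{tabular}{|c|c|l|}\hline
$n$&$K$&level: number of newforms\\\hline
$16$&$\QQ(\sqrt{-2})$&$256$: $4$\\
$22$&$\QQ(\sqrt{-11})$&$121$: $1$,\quad $484$: $2$\\
$24$&$\QQ(i)$&$32$: $1$,\quad $64$: $1$,\quad $288$: $3$,\quad $576$: $3$\\
$30$&$\QQ(\sqrt{-3})$&$36$: $1$,\quad $225$: $2$,\quad $900$: $3$\\
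$72$&$\QQ(i)$&$64$: $1$,\quad $576$: $3$,\quad $5184$: $8$\quad (square levels only)\\\hline
\end{tabular}
\end{center}
With \eqref{mult} this determines $d$, or bounds it when $n=72$. The next table also lists the three kinds of points of $X(\FF_{\ell^2})$,
computed from \eqref{ord} and \eqref{ss}. The cusps of $X_{7,2}$ and $X_{9,2}$ correspond to those of $X_0(49)$ and $X_0(81)$. The only pairs
$(\Delta,f)$ that contribute ordinary points are $(-7,1)$ for $\ell=2$; $(-35,1)$, $(-8,2)$, $(-11,1)$ for $\ell=3$; and $(-11,3)$, $(-91,1)$,
$(-16,2)$, $(-4,4)$, $(-19,1)$ for $\ell=5$.
\begin{center}
\begin{tabular}{|c|cc|ccc|c|c|}\hline
$X$&$\ell$&$g$&$\#\Sigma$&cusps&ordinary&$2\ell(g-1)$&$d$\\\hline
$X_{ns}^+(27)$&2&12&25&0&1&44&0\\
$X_{ns}^+(33)$&2&7&19&0&0&24&0\\
$X_{1,14}$&3&5&14&0&8&24&0\\
$X_{7,2}$&3&5&20&2&0&24&0\\
$X_{2,7}$&3&13&42&0&12&72&0\\
$X_{1,16}$&3&7&22&0&6&36&4\\
$X_{1,20}$&3&9&28&0&0&48&0\\
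$X_{1,22}$&3&13&38&0&0&72&3\\
$X_{1,18}$&5&7&36&0&18&60&0\\
$X_{9,2}$&5&13&72&6&36&120&0\\
$X_{2,9}$&5&19&108&0&18&180&0\\
$X_{1,24}$&5&13&64&8&24&120&4\\
$X_{3,8}$&5&25&128&16&24&240&6\\
$X_{8,3}$&5&37&192&24&0&360&12\\\hline
\end{tabular}
\end{center}

For $n=30$ we have $\ell=7$, $\mu\ge240$ and $g-1=\mu/15$. Only the pairs $(-187,1)$, $(-19,3)$ and $(-3,3)$ contribute ordinary points, and
they give at most $16$, $48$ and $16$. So
$$\#X(\FF_{49})\le\mu/2+\mu/30+80<14\mu/15=2\ell(g-1).$$
According as $\gcd(a,10)=1,5,2,10$, we have $d=6,8,10,12$ and $g-1\ge16,24,48,72$.

The curve $X_{ns}^+(72)$ has $\ell=5$, $g=27$ and $d\le12$. It has degree $4$ over $X_{ns}^+(36)$, so it has at most $4\cdot56<260$ points over
$\FF_{25}$.

Thus $\#X(\FF_{\ell^2})<2\ell(g-1)$ in all these cases, and $2d<g-1$ except for $X_{1,16}=X_{ns}(16)$. By Propositions~\ref{cm}
and~\ref{rigid}, it only remains to show that $v=u^{-1}u^{\sigma^2}$ is trivial for every automorphism $u$ of $X_{ns}(16)$.

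Consider the map $\phi:X_{ns}(16)\to X_{ns}(8)$ of degree $4$. The target has genus $1$ and corresponds to $64A$, which has CM by $\QQ(i)$.
Since $3$ is inert in $\QQ(i)$, Proposition~\ref{cm} shows that $v$ acts trivially on this part of the cohomology. So $\phi v$ and $\phi$ differ
by a translation, and $v$ respects the fibres and the ramification indices of $\phi$. The cusps of $X_{ns}(16)$ are the points of index $2$. Its
elliptic points, all of order $3$, are the unramified points in the fibres of type $(3,1)$. Hence $v$ is modular, that is, $v\in\{1,w_2\}$. But
$w_2$ acts by $-1$ on the differential of $X_{ns}(8)$, because $X_{ns}^+(8)$ has genus $0$. So $v=1$.

All automorphisms of the curves in \eqref{list1} and \eqref{list2} are therefore modular. Together with Propositions~\ref{modular},
\ref{nine} and~\ref{twelve} and the results of section~\ref{red}, this establishes (a), (b) and (c). \qed

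\end{document}
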